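# Dispersionless Davey–Stewartson system: all local symmetries, symmetry transformations and conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized symmetries of the dispersionless Davey–Stewartson (dDS) system are classified in all orders. They are spanned by the known Lie point symmetries and exactly one further generator, of second order. Among the nondegenerate dispersionless limits of the general Davey–Stewartson equations, this generator exists only in the integrable case, which the Kac–Moody–Virasoro point algebra does not single out. Every invertible symmetry transformation, whatever derivatives it may involve, is shown to be a point transformation. The symmetry group has sixteen components. All local conservation laws are found, and a reduction to a linear equation gives exact solutions.

## 1 Introduction

Our purpose is to determine every local symmetry of the dispersionless Davey–Stewartson system

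$$
\begin{aligned}
E_1&\equiv u_t+(us_x)_x+\sigma(us_y)_y=0,\\
E_2&\equiv s_t+\tfrac12(s_x^2+\sigma s_y^2)-\delta\phi=0,\\
E_3&\equiv \Delta u-\Box\phi=0,
\end{aligned}\tag{1.1}
$$

where $\Delta=\partial_x^2+\sigma\partial_y^2$, $\Box=\partial_x^2-\sigma\partial_y^2$ and $\sigma,\delta=\pm1$. It is the semiclassical limit of the DS-I ($\sigma=1$) and DS-II ($\sigma=-1$) equations.

Dispersionless limits of the DS equations were discussed by Zakharov [2] and Konopelchenko [3]. Yi [4] gave a Lax pair for (1.1) and a hierarchy of commuting flows, which was developed further in [5]. The higher flows are written with inverse derivatives, so the hierarchy does not tell us which symmetries are local.

Güngör and Özemir [1] computed the Lie point symmetry algebra $L$ of (1.1). It is a Kac–Moody–Virasoro (KMV) algebra extended by a dilation, with generators

$$
\begin{aligned}
\mathscr X(\tau)&=\tau\partial_t+\tfrac12\dot\tau(x\partial_x+y\partial_y)-\dot\tau(u\partial_u+\phi\partial_\phi)+\tfrac14(x^2+\sigma y^2)(\ddot\tau\partial_s+\delta\dddot\tau\partial_\phi),\\
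\mathscr Y(f)&=f\partial_x+x(\dot f\partial_s+\delta\ddot f\partial_\phi),\qquad
\mathscr Z(f)=f\partial_y+\sigma y(\dot f\partial_s+\delta\ddot f\partial_\phi),\\
\mathscr W(m)&=m\partial_s+\delta\dot m\partial_\phi,\qquad
\mathscr D_0=x\partial_x+y\partial_y+2(u\partial_u+s\partial_s+\phi\partial_\phi).
\end{aligned}\tag{1.2}
$$

Here $\tau,f,m$ are arbitrary functions of $t$. They also found finite symmetries, assuming these to be fibre-preserving and affine in the dependent variables. For the related Nizhnik models, complete point and contact pseudogroups have since been computed by an algebraic method [6]. We know of no classification of higher symmetries or of conservation laws for (1.1).

Here we remove all restrictions on the order and form of a symmetry. The full algebra turns out to be $L\oplus\langle\mathscr T\rangle$ as a vector space, where

$$
\mathscr T=-\delta\,\Box s\,\partial_u+\ln|u|\,\partial_s-\delta\,\Delta s\,\partial_\phi .\tag{1.3}
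$$

The flow of $\mathscr T$ is the dispersionless Toda (Boyer–Finley) equation. The Toda lattice is a known discrete symmetry of the DS system [7], and the dispersionless Toda hierarchy is classical [8], so we claim no novelty for this flow. Our result is that, written locally as (1.3), it is the only addition to $L$.

We also consider the general DS equations of [9],

$$i\psi_t+\psi_{xx}+\epsilon_1\psi_{yy}=\epsilon_2|\psi|^2\psi+\psi W,\qquad W_{xx}+\delta_1W_{yy}=\delta_2(|\psi|^2)_{yy},$$

with $\epsilon_1,\epsilon_2=\pm1$. Put $\sigma=\epsilon_1$, $\rho=|\psi|^2$ and $p=\epsilon_2\rho+W$. After a scaling, the dispersionless limit is

$$
\begin{gathered}
\rho_t+(\rho s_x)_x+\sigma(\rho s_y)_y=0,\qquad s_t+\tfrac12(s_x^2+\sigma s_y^2)+p=0,\\
p_{xx}+\delta_1p_{yy}=\epsilon_2\rho_{xx}+(\epsilon_2\delta_1+\delta_2)\rho_{yy}.
\end{gathered}\tag{1.4}
$$

We always assume the nondegeneracy conditions $\delta_1\notin\{0,\epsilon_1\}$ and $\delta_2\ne0$. The integrable DS equations have $\delta_1=-\epsilon_1$ and $\delta_2=2\epsilon_1\epsilon_2$ (see [10]), but a KMV point algebra requires only the first of these relations [9]. We show that a non-point symmetry of (1.4) requires both.

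Our method restricts symbols to the characteristic variety. Related uses of symbols appear in [11, 12], and the transport equation below is that of geometrical optics. Comparing two characteristic covectors is in the spirit of the Zakharov–Schulman test used in [10].

Section 2 classifies the generalized symmetries. Section 3 finds all invertible symmetry transformations. Section 4 treats conservation laws and exact solutions. All functions are smooth, all statements are local, and $u\neq0$ throughout.

## 2 Generalized symmetry algebra

Let $\xi=(x+\sqrt\sigma\,y)/\sqrt2$ and $\eta=(x-\sqrt\sigma\,y)/\sqrt2$, so that $\Delta=\partial_\xi^2+\partial_\eta^2$ and $\Box=2\partial_\xi\partial_\eta$. For $\sigma=-1$ these variables are complex conjugate, and we use Wirtinger derivatives. Both (1.1) and (1.4) take the form

$$
\begin{aligned}
F_1&\equiv\rho_t+(\rho s_\xi)_\xi+(\rho s_\eta)_\eta=0,\\
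F_2&\equiv s_t+\tfrac12(s_\xi^2+s_\eta^2)+p=0,\\
F_3&\equiv A(\partial_\xi,\partial_\eta)p-B(\partial_\xi,\partial_\eta)\rho=0,
\end{aligned}\tag{2.1}
$$

with quadratic forms $A(k,l)$ and $B(k,l)$. Put $G=k^2+l^2$. Our assumptions say that $A$ is nondegenerate and has no common factor with $GB$.

We normalize $A=kl+\nu G$, where $\nu=0$ exactly when $\delta_1=-\epsilon_1$. A constant factor in $B$ can be absorbed into $\rho$. System (1.1) is the *dDS case*

$$A=kl,\qquad B=G,\qquad \rho=-\delta u/2,\qquad p=-\delta\phi .$$

Write $(x^0,x^1,x^2)=(t,\xi,\eta)$, $a=s_\xi$, $b=s_\eta$ and $\mathfrak D=D_t+aD_\xi+bD_\eta$, where the $D_i$ are total derivatives. Repeated indices are summed.

Let $\mathcal E$ be the infinite prolongation of (2.1), and let $\ell_F$ be the linearization of $F$. A *generalized symmetry* is a triple $Q=(Q^\rho,Q^s,Q^p)$ of functions on $\mathcal E$, depending on finitely many derivatives, such that $\ell_FQ=0$. We write $Q(f)$ for the action of the associated evolutionary vector field.

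In the dDS case,

$$T=(s_{\xi\eta},\ \ln|\rho|,\ \Delta s)$$

is a symmetry. The linearization of $F_2$ holds because $\mathfrak D\ln|\rho|=-\Delta s$. That of $F_3$ holds identically. That of $F_1$ is

$$D_ts_{\xi\eta}+D_\xi(as_{\xi\eta})+D_\eta(bs_{\xi\eta})+\Delta\rho=0,$$

and its left side is $D_\xi D_\eta F_2-F_3$. Up to a constant shift of $s$, $T$ is (1.3).

### 2.1 Weights and symbols

Give the derivative $s_J$ weight $|J|$, and give $\rho_J$ and $p_J$ weight $|J|+1$. A function has weight $\le n$ if it depends only on the $x^i$ and on variables of weight $\le n$. Thus $F_1,F_2,F_3$ have weights $2,1,3$.

The system can be solved for $\rho_t,s_t,p_{xx}$. Assign auxiliary degrees $10,2,1$ to $\partial_t,\partial_x,\partial_y$ and $0,0,1$ to $\rho,s,p$. Each of the three derivatives then has higher degree than every other variable in its equation. Hence the functions $D^JF_j$, together with the jet variables that are not derivatives of $\rho_t,s_t,p_{xx}$, form coordinates on the jet space, compatibly with weight. The latter variables are *internal coordinates* on $\mathcal E$.

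Let $\theta=(\theta_0,\theta_1,\theta_2)=(\omega,k,l)$ and $w=\omega+ak+bl$. To a function $f$ of weight $\le n$ attach the row

$$\hat f=\Big(\sum_{|J|=n-1}f_{\rho_J}\theta^J,\ \sum_{|J|=n}f_{s_J}\theta^J,\ \sum_{|J|=n-1}f_{p_J}\theta^J\Big).$$

The rows of $F_1,F_2,F_3$ form the matrix

$$L_0=\begin{pmatrix}w&\rho G&0\\0&w&1\\-B&0&A\end{pmatrix},\qquad H=\det L_0=w^2A-\rho GB .$$

The polynomial $H$ is irreducible, since $A$ is coprime to $GB$ and $GB/A$ is not a square.

Choose branches of $c=\sqrt\rho$ and $g=\sqrt{GB/A}$ on a small complex domain where $GAB\neq0$. One sheet of the cone $H=0$ is $w=-cg$, that is,

$$\omega=h(k,l):=-ak-bl-cg .$$

On this sheet the kernel of $L_0$ is spanned by

$$\mathbf r=(R,1,-w)^{\mathsf T},\qquad R=cG/g=-\rho G/w .$$

The *symbol* of $f$ is $\mathsf S_nf=\hat f\,\mathbf r$, taken on the sheet. It is homogeneous of degree $n$ in $(k,l)$.

**Lemma 2.1.** *The symbol depends only on $f|_{\mathcal E}$. It vanishes identically in $(k,l)$ at a point of $\mathcal E$ if and only if the derivatives of $f|_{\mathcal E}$ with respect to the internal coordinates of weight $n$ vanish there. Moreover, $\mathsf S_{n+1}(D_if)=\theta_i\,\mathsf S_nf$ with $\theta_0=h$.*

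*Proof.* The row of $D^JF_j$ is $\theta^J$ times the $j$-th row of $L_0$, so it annihilates $\mathbf r$. This gives the first statement.

Suppose $f$ is written in internal coordinates and $\hat f\mathbf r=0$. Then $\hat f\operatorname{adj}L_0$ vanishes on the sheet, so it is divisible by $H$. Hence $\hat f=(H^{-1}\hat f\operatorname{adj}L_0)L_0$ is a linear combination of the rows of the $D^JF_j$ of weight $n$. These functions and the internal coordinates are independent, so $\hat f=0$. The converse is clear, and the last formula is the chain rule. ∎

We shall use two consequences.

- The functions $h,k,l,R$ are linearly independent. They are the symbols of $s_t,a,b,\rho$.
- A nonzero constant combination of $D_\xi$ and $D_\eta$ raises the weight of every function that involves jet variables. A function that it annihilates therefore depends on $t,x,y$ only.

### 2.2 The transport equation

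Say that $Q$ has *level* $\le n$ if $Q^s$ has weight $\le n$ and $Q^\rho,Q^p$ have weight $\le n+1$. Put

$$X=D_t-h_kD_\xi-h_lD_\eta .$$

Total derivatives always act at fixed $\theta$.

**Lemma 2.2.** *Let $Q$ be a symmetry of level $\le n$, where $n\ge1$, and let $\Omega=\mathsf S_nQ^s$. Then*

$$(\mathsf S_{n+1}Q^\rho,\ \mathsf S_nQ^s,\ \mathsf S_{n+1}Q^p)^{\mathsf T}=\Omega\,\mathbf r,\tag{2.2}$$

$$X\Omega+\Omega_kD_\xi h+\Omega_lD_\eta h=\begin{cases}Q(h),&n=1,\\0,&n\ge2.\end{cases}\tag{2.3}$$

*Proof.* Off $\mathcal E$ we have $\ell_FQ=\mathcal M(F)$ for some matrix total differential operator $\mathcal M$. Linearizing and restricting to $\mathcal E$ gives

$$\ell_F\circ\ell_Q+Q(\ell_F)=\mathcal M\circ\ell_F ,$$

where $Q$ acts on the coefficients of $\ell_F$.

Set $d=(2,1,3)$ and $d'=(1,0,1)$. The $(i,j)$ entries of $\ell_F$ and of $\ell_Q$ have orders at most $d_i-d'_j$ and $n+d'_i-d'_j$, respectively. The $(i,j)$ entry of $\mathcal M$ has order at most $n+d_i-d_j$. Otherwise the leading part of $\mathcal M$ would annihilate $L_0$, which is impossible since $H\not\equiv0$.

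Expand the full symbols of $\ell_F,\ell_Q,\mathcal M$ by decreasing degree as $L_0+L_1+\dots$, $K_0+K_1+\dots$ and $M_0+M_1+\dots$. Write $\partial^i=\partial/\partial\theta_i$, and let $\varepsilon=1$ for $n=1$ and $\varepsilon=0$ otherwise. The two highest degrees give

$$L_0K_0=M_0L_0,$$

$$L_0K_1+L_1K_0+\partial^iL_0\,D_iK_0+\varepsilon\,Q(L_0)=M_0L_1+M_1L_0+\partial^iM_0\,D_iL_0 .\tag{2.4}$$

The first relation shows that $K_0\mathbf r\in\ker L_0$ on the sheet. This is (2.2).

Extend $\Omega$ off the sheet independently of $\omega$. Since $H$ has a simple zero on the sheet, $C=H^{-1}(K_0-\Omega)\operatorname{adj}L_0$ is regular near it. We have

$$K_0=\Omega+CL_0,\qquad M_0=\Omega+L_0C .$$

On the sheet, $\operatorname{adj}L_0=\mathbf r\,\mathbf n$ for a row $\mathbf n$ with $\mathbf nL_0=0$. By Jacobi's formula, $\mathbf n(\partial L_0)\mathbf r=\partial H$ for any derivation $\partial$.

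Multiply (2.4) by $\mathbf n$ on the left and by $\mathbf r$ on the right. The terms with $K_1$ and $M_1$ vanish. Both sides contain $\Omega\,\mathbf nL_1\mathbf r$ and $\mathbf n\,\partial^iL_0\,C\,D_iL_0\,\mathbf r$, which cancel. What remains is

$$\partial^iH\,D_i\Omega-\partial^i\Omega\,D_iH+\varepsilon\,Q(H)=0 .$$

Near the sheet, $H$ is a nonvanishing multiple of $\omega-h$. This gives (2.3). ∎

### 2.3 Bounding the order

Let $\mathbf k=(k,l)$, and let $\mathbf k'=(k',l')$ be a second covector. For $f(\mathbf k)$ homogeneous of degree one, put

$$[f]=f(\mathbf k')-k'f_k(\mathbf k)-l'f_l(\mathbf k).$$

Since $g$ is not linear, $[h]=-c[g]$ is not identically zero in $\mathbf k'$.

Suppose that $\Omega(\mathbf k)$ has weight $\le m$ for all $\mathbf k$, where $m\ge2$, and let $n\geq2$. The terms $\Omega_kD_\xi h$ and $\Omega_lD_\eta h$ also have weight $\le m$. Applying $\mathsf S_{m+1}$ to (2.3) at $\mathbf k'$ therefore gives

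$$[h]\cdot\big(\mathsf S_m\Omega(\mathbf k)\big)(\mathbf k')=0 .$$

By Lemma 2.1, $\Omega$ has weight $\le m-1$. Repeating the argument, $\Omega$ has weight $\le1$. For $n=1$ this is true from the outset.

For $f$ of weight $\le1$, write $\partial'f=(\mathsf S_1f)(\mathbf k')$. In particular,

$$\partial'h(\mathbf k)=-(kk'+ll')-\frac{g(\mathbf k)G(\mathbf k')}{2g(\mathbf k')} .\tag{2.5}$$

Apply $\mathsf S_2$ to (2.3) at $\mathbf k'$, using (2.2) for the right side:

$$[h]\,\partial'\Omega+(k'\Omega_k+l'\Omega_l)\,\partial'h=\varepsilon\,\Omega(\mathbf k')\,\partial'h .\tag{2.6}$$

Let $n\ge2$ and set $\mathbf k'=\mathbf k$. Then $[h]=0$ and $\partial'h=-\frac32G$, so Euler's identity turns (2.6) into

$$-\tfrac32\,nG\,\Omega=0 .$$

Thus $\Omega=0$. By (2.2) and Lemma 2.1, $Q$ has level $\le n-1$. We conclude that **every symmetry has level $\le1$.**

### 2.4 Symmetries of level one

Using $F_2$ to eliminate $p$, we regard $Q^s$ as a function of $x^i,s,s_i,\rho$. Put $v^i=\partial Q^s/\partial s_i$ and $e=\rho\,\partial Q^s/\partial\rho$. Then

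$$\Omega=v^i\theta_i+eR/\rho,$$

and (2.6) reads

$$[h]\,\partial'\Omega=[\Omega]\,\partial'h.\tag{2.7}$$

Because $g$ is not rational, the parts of any identity that are even and odd in $g$ hold separately.

**a) If $e\ne0$ somewhere, then $B$ is proportional to $G$.**

By (2.2), $\Omega R=\mathsf S_2Q^\rho$. Every symbol of degree two has the form $q_2+q_1R$, where $q_j$ is a form of degree $j$ in $w,k,l$. Hence $eR^2$ has this form too. Take the even part, using

$$R^2=\rho GA/B,\qquad w^2=\rho GB/A,\qquad wR=-\rho G .$$

It shows that $eGA/B$ has poles only on $A=0$. As $A$ and $B$ are coprime, $B$ divides $G$.

**b) If $e\neq0$ somewhere, then we are in the dDS case.**

By a) we may take $B=G$. Then $g=G/N$ and $R=cN$, where $N=\sqrt A$. Normalize $N(\mathbf k)=N(\mathbf k')=1$. Using polar forms, put

$$z=A(\mathbf k,\mathbf k'),\qquad \Pi=G(\mathbf k)+2G(\mathbf k,\mathbf k'),\qquad \kappa=\operatorname{tr}(A^{-1}G).$$

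Note that $\kappa=0$ exactly when $\nu=0$. Direct differentiation and (2.5) give

$$[N]=1-z,\qquad [g]=G(\mathbf k'-\mathbf k)-(1-z)G(\mathbf k),\qquad \partial'h=-\Pi/2,\qquad\partial'\rho=c .$$

The vectors $\mathbf k'\mp\mathbf k$ are $A$-orthogonal, and $A(\mathbf k'\mp\mathbf k)=2(1\mp z)$. Computing $\kappa$ in this basis gives

$$G(\mathbf k'-\mathbf k)=(1-z)\big(\kappa(1+z)-2G(\mathbf k,\mathbf k')\big).$$

Hence $[h]=c(1-z)\big(\Pi-\kappa(1+z)\big)$, and (2.7) becomes

$$\big(\Pi-\kappa(1+z)\big)\big(c\,\theta_i\,\partial'v^i+\partial'e\big)=-\frac{\kappa e(1+z)}{2c}.\tag{2.8}$$

This identity is polynomial in $\mathbf k,\mathbf k'$. It therefore holds for all pairs of points of the irreducible complex conic $A=1$.

Fix a generic $\mathbf k$. Since $G$ is not proportional to $A$, the equation $\Pi=\kappa(1+z)$ defines a line in the $\mathbf k'$-plane that misses the origin. Such a line meets the conic. At a point of intersection $z\ne-1$, because $z=-1$ forces $\mathbf k'=-\mathbf k$, where $\Pi=-G(\mathbf k)\ne0$. So (2.8) gives $\kappa e=0$, and $\nu=0$.

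**c) The functions $v^i$ and $e$ depend only on $x^i$ and $s$.**

In the dDS case, (2.8) gives $c\,\theta_i\partial'v^i+\partial'e=0$. In every other case $e\equiv0$, and (2.7) gives $\theta_i\partial'v^i=0$. The linear independence of $h,k,l,R$ implies $\partial'v^i=\partial'e=0$, and Lemma 2.1 proves the claim.

It follows from this and (2.2) that

$$Q=v^iD_i(\rho,s,p)+eT+(r,Z,q),$$

where $Z=Z(x^i,s)$ and $r,q$ have weight $\le1$. Outside the dDS case, the terms containing $e$ are absent here and below.

**d) The remaining determining equations.**

The three translations and $T$ satisfy (2.3). Subtract their identities, multiplied by $v^i$ and $e$, from the identity for $Q$:

$$X(v^i)\theta_i+X(e)\frac Nc+\frac{rg}{2c}+Z^1k+Z^2l=0,\tag{2.9}$$

where $Z^j=(D_jv^i)s_i+(D_je)\ln|\rho|+D_jZ$ for $j=1,2$.

We have $X=\mathfrak D+cD_g$, with $D_g=g_kD_\xi+g_lD_\eta$. The even part of (2.9) is

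$$-\rho gD_gv^0+ND_ge+(\mathfrak Dv^1-a\mathfrak Dv^0+Z^1)k+(\mathfrak Dv^2-b\mathfrak Dv^0+Z^2)l=0.\tag{2.10}$$

Only the first term can have a double pole on $A=0$. Its absence requires the linear form $A_kD_\xi v^0+A_lD_\eta v^0$ to vanish on both lines of $A=0$. As $A$ is nondegenerate, $D_\xi v^0=D_\eta v^0=0$. The simple pole of the second term then gives $D_\xi e=D_\eta e=0$ in the same way. So $v^0=\tau(t)$ and $e=e(t)$.

The odd part of (2.9), divided by $cg$, is now

$$Y(\ln g)+\frac{\dot e\,A}{\rho G}+\frac r{2\rho}-\dot\tau=0,\tag{2.11}$$

where $Y$ is the linear vector field

$$Y=(kD_\xi v^1+lD_\xi v^2)\partial_k+(kD_\eta v^1+lD_\eta v^2)\partial_l .$$

There can be no pole on $A=0$, so $Y$ is tangent to both lines of $A=0$. In the dDS case this makes $Y$ diagonal. The coefficient of $kl$ in $G$ times (2.11) then gives $\dot e=0$.

In all cases, therefore, $Y(\ln g)$ is independent of $\mathbf k$, so $Y$ is also tangent to both lines of $G=0$. A linear field with four invariant lines is a multiple $\beta(k\partial_k+l\partial_l)$ of the Euler field. Thus

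$$D_\eta v^1=D_\xi v^2=0,\qquad D_\xi v^1=D_\eta v^2=\beta,$$

and consequently

$$\beta=\beta(t),\qquad v^1=\beta\xi+\beta_1(t),\qquad v^2=\beta\eta+\beta_2(t),\qquad r=2(\dot\tau-\beta)\rho .$$

Splitting (2.10) with respect to $k,l,a,b$ gives

$$Z_s=\dot\tau-2\beta,\qquad Z_\xi=-v^1_t,\qquad Z_\eta=-v^2_t .$$

Since $e$ is constant, we may subtract $eT$ from $Q$. The linearizations of $F_2$, $F_1$ and $F_3$, in this order, reduce to

$$q=2(\dot\tau-\beta)p-Z_t,\qquad (2\ddot\tau-4\dot\beta)\rho=0,\qquad A(\partial_\xi,\partial_\eta)Z_t=0 .$$

Hence $\beta=\dot\tau/2+\mu_0$ with $\mu_0$ constant, and

$$Z=-2\mu_0s-\tfrac14\ddot\tau(\xi^2+\eta^2)-\dot\beta_1\xi-\dot\beta_2\eta-m(t),\qquad \nu\,\dddot\tau=0 .$$

Up to an overall sign, these are exactly the characteristics of the vector fields spanned by (1.2), subject to $\nu\dddot\tau=0$. We have proved the following two theorems.

**Theorem 2.1.** *Every generalized symmetry of (1.1), of any order, has the form*

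$$\mathscr X(\tau)+\mathscr Y(f_1)+\mathscr Z(f_2)+\mathscr W(m)+\mu_0\mathscr D_0+e\,\mathscr T,$$

*where $\tau,f_1,f_2,m$ are arbitrary functions of $t$ and $\mu_0,e$ are constants. The generator $\mathscr T$ is not equivalent to a point symmetry. It commutes with $\mathscr Y,\mathscr Z,\mathscr W$, and*

$$[\mathscr X(\tau),\mathscr T]=-\mathscr W(\dot\tau),\qquad[\mathscr D_0,\mathscr T]=2\mathscr W(1)-2\mathscr T .$$

The brackets can be read off from their $s$-components, since the classification shows that this component determines a symmetry.

**Theorem 2.2.** *Let $\delta_1\notin\{0,\epsilon_1\}$ and $\delta_2\neq0$. System (1.4) has a generalized symmetry that is not equivalent to a point symmetry if and only if*

$$\delta_1=-\epsilon_1\quad\text{and}\quad\delta_2=2\epsilon_1\epsilon_2 .$$

*Its point symmetry algebra is $L$, written in terms of $\rho,s,p$, whenever $\delta_1=-\epsilon_1$, regardless of $\delta_2$. Otherwise it is the subalgebra defined by $\dddot\tau=0$.*

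**Remark 2.1.** Theorem 2.1 implies that the hierarchy of [4, 5] contains no local flow of (1.1) outside $L\oplus\langle\mathscr T\rangle$. Theorem 2.2 shows that a single local symmetry distinguishes the integrable system from a one-parameter family with the same KMV algebra.

## 3 Symmetry group transformations

We now return to (1.1). A *Lie–Bäcklund transformation* is given by functions $\tilde t,\tilde x,\tilde y,\tilde u,\tilde s,\tilde\phi$ on an open subset of $\mathcal E$, each depending on finitely many derivatives. We require that

- $\det(D_i\tilde x^j)\ne0$;
- the new variables satisfy (1.1);
- the prolonged map has an inverse of the same kind.

Point, contact and internal symmetries [13] are special cases.

Besides the identity component, we shall need the following symmetries, which are checked by substitution:

$$
\begin{gathered}
I_x:\ x\mapsto-x,\qquad I_y:\ y\mapsto-y,\qquad I_t:\ (t,s)\mapsto(-t,-s),\\
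I_{xy}:\ (x,y,u,s,\phi)\mapsto(y,x,-\sigma u,\sigma s,\sigma\phi).
\end{gathered}\tag{3.1}
$$

They generate a group $G_D\simeq D_4\times\mathbb Z_2$ of order 16.

**a) A transformation preserves weight.**

Let $\vartheta(f)=df-(D_if)\,dx^i$. The contact forms on $\mathcal E$ are the finite sums $\sum f_\zeta\,\vartheta(\zeta)$ over internal coordinates $\zeta$. Such a form has weight $\le n$ if only coordinates $\zeta$ of weight $\le n$ occur, whatever the coefficients. Its symbol is $\sum f_\zeta\,\mathsf S_n\zeta$.

Lemma 2.1 holds for contact forms, with the $D_i$ acting by Lie derivative. On contact forms the Lie derivative along $f^iD_i$ equals $f^i$ times that along $D_i$. Hence $\tilde D_j$ multiplies symbols by $\tilde\theta_j$, where

$$\theta_i=(D_i\tilde x^j)\,\tilde\theta_j .$$

The forms $\tilde\vartheta(\tilde\rho),\tilde\vartheta(\tilde s),\tilde\vartheta(\tilde p)$ are contact forms. Let $n\ge0$ be the least integer for which their weights are at most $n+1,n,n+1$. On a smaller open set, the column of their symbols is nonzero at each point.

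These forms satisfy the linearization of the transformed system, so $\tilde L_0(\tilde\theta)$ annihilates this column. Therefore $\theta\mapsto\tilde\theta$ maps the irreducible cone $H=0$ onto $\tilde H=0$, and the column equals $\Omega\,\tilde{\mathbf r}(\tilde\theta)$ with $\Omega\not\equiv0$. It follows that any contact form of weight $\le m$ in the new variables has weight $\le m+n$ in the old ones, and

$$\mathsf S_{m+n}=\Omega\,\tilde{\mathsf S}_m .$$

By invertibility, $\vartheta(s)$ has some finite weight $m\ge0$ in the new variables. After shrinking the set again, $\tilde{\mathsf S}_m\vartheta(s)\neq0$. Then $\mathsf S_{m+n}\vartheta(s)\ne0$, which forces $m=n=0$.

In particular $\Omega$ is independent of $\theta$. Also $\Omega\tilde R=\mathsf S_1\tilde\vartheta(\tilde\rho)$ is a linear combination of $k,l,w,R$.

**b) The Jacobian matrix.**

By a), the map $(k,l,w,R)\mapsto(\tilde k,\tilde l,\tilde w,\tilde R)$ is linear. It is invertible because $\tilde k,\tilde l,\tilde w,\tilde R$ are linearly independent. It carries the projective curve

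$$[k:l:w:R]=[\lambda:\lambda^{-1}:-c(\lambda^2+\lambda^{-2}):c]$$

onto its transformed counterpart.

This parametrization is an embedding for $\lambda\ne0,\infty$. The values $0$ and $\infty$ both give the point $k=l=R=0$, which is thus the only singular point. It must be preserved, so $\tilde k,\tilde l,\tilde R$ do not involve $w$. Since $\tilde\theta$ is linear in $\theta$, the forms $\tilde k,\tilde l$ involve only $k,l$.

On the cone we have

$$R^2=\rho kl,\qquad wR=-\rho G,$$

and the same relations hold with tildes. Separate their parts under $(w,R)\mapsto(-w,-R)$. The relation $\tilde R^2=\tilde\rho\tilde k\tilde l$ gives $\tilde R\propto R$ and $\tilde k\tilde l\propto kl$. The relation $\tilde w\tilde R=-\tilde\rho\tilde G$ then gives $\tilde w\propto w$ and $\tilde G\propto G$.

A real linear map that preserves both $\Delta$ and $\Box$ up to factors is a multiple of a signed permutation matrix. Hence $\mathfrak D$ is a multiple of $\tilde{\mathfrak D}$, and $(D_x,D_y)$ is obtained from $(\tilde D_x,\tilde D_y)$ by such a matrix.

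Every open set contains a smaller one on which this argument applies. The conclusion is a closed condition on the invertible Jacobian matrix, so it holds everywhere. After composing with an element of $G_D$, we have

$$D_x=\alpha\tilde D_x,\qquad D_y=\alpha\tilde D_y,\qquad\mathfrak D=\alpha_0\tilde{\mathfrak D},\qquad\alpha,\alpha_0>0.\tag{3.2}$$

The proportionality of $H$ and $\tilde H$ now gives $\tilde u=\alpha^2u/\alpha_0^2$.

**c) Integration.**

Apply (3.2) to $\tilde t,\tilde x,\tilde y$ and use the second consequence of Lemma 2.1. We find

$$\tilde t=\mathcal T(t),\qquad\alpha_0=\dot{\mathcal T},\qquad\alpha=\alpha(t),\qquad\tilde x=\alpha x+\gamma_1(t),\qquad\tilde y=\alpha y+\gamma_2(t).$$

The relations $\mathfrak D\tilde x=\dot{\mathcal T}\tilde s_{\tilde x}$ and $\mathfrak D\tilde y=\sigma\dot{\mathcal T}\tilde s_{\tilde y}$ determine $D_x\tilde s$ and $D_y\tilde s$. They give $\tilde s=\mu s+\Theta$, where $\mu=\alpha^2/\dot{\mathcal T}$ and

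$$\Theta=\frac{\alpha}{\dot{\mathcal T}}\Big(\frac{\dot\alpha}2(x^2+\sigma y^2)+\dot\gamma_1x+\sigma\dot\gamma_2y\Big)+\gamma_0(t).\tag{3.3}$$

On $\mathcal E$,

$$\tilde{\mathfrak D}\ln|\tilde u|+\tilde\Delta\tilde s=\frac{2\dot\mu}{\mu\dot{\mathcal T}},$$

so the first equation of (1.1) is preserved exactly when $\mu$ is constant. The second equation determines $\tilde\phi$ as in (3.4) below. The third then holds, because $\tilde\phi-\mu\phi/\dot{\mathcal T}$ is a combination of $x^2+\sigma y^2,x,y,1$ with coefficients depending on $t$, and $\Box$ annihilates it. This proves the next result.

**Theorem 3.1.** *Every Lie–Bäcklund transformation of (1.1) is the prolongation of a point transformation. It is the composition of an element of $G_D$ with a transformation*

$$
\begin{gathered}
\tilde t=\mathcal T(t),\qquad\tilde x=\alpha x+\gamma_1,\qquad\tilde y=\alpha y+\gamma_2,\qquad\alpha=\sqrt{\mu\dot{\mathcal T}},\\
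\tilde u=\frac{\mu u}{\dot{\mathcal T}},\qquad\tilde s=\mu s+\Theta,\qquad
\tilde\phi=\frac{\mu\phi}{\dot{\mathcal T}}+\frac\delta{\dot{\mathcal T}}\Big(\Theta_t-\frac{\Theta_x^2+\sigma\Theta_y^2}{2\mu}\Big).
\end{gathered}\tag{3.4}
$$

*Here $\mu>0$ is constant, $\mathcal T,\gamma_0,\gamma_1,\gamma_2$ are arbitrary functions of $t$ with $\dot{\mathcal T}>0$, and $\Theta$ is given by (3.3). Conversely, all these maps are symmetries. The symmetry pseudogroup has sixteen components, indexed by $G_D\simeq D_4\times\mathbb Z_2$.*

**Corollary 3.1.** *The symmetry $\mathscr T$ generates no group of Lie–Bäcklund transformations.*

**Remark 3.1.** Transformations (3.4) are the identity component found in [1]. The discrete group stated in Corollary 3.1 of [1] is $\langle I_x,I_y\rangle$, which omits the time reversal $I_t$. Exchanges of $x$ and $y$ are treated separately there, and the example displayed is $I_{xy}$ with $\sigma=1$. If $u>0$ is imposed, the exchanges must be dropped for $\sigma=1$, leaving eight components.

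## 4 Conservation laws, reductions and exact solutions

### 4.1 Conservation laws

A local conservation law is a conserved current on $\mathcal E$, taken modulo total curls. We use the following standard result [14, Ch. 5]. Suppose that an operator identity $\mathcal M\circ\ell_F=0$ on $\mathcal E$ forces $\mathcal M=0$. Then a conservation law is determined by its characteristic $\chi$, and $\ell_F^*\chi=0$ on $\mathcal E$. The hypothesis holds here because $\det L_0\not\equiv0$.

In the dDS case the adjoint system is

$$
\begin{gathered}
\mathfrak D\chi_1+\Delta\chi_3=0,\qquad \chi_2+D_\xi D_\eta\chi_3=0,\\
D_t\chi_2+D_\xi(a\chi_2-\rho D_\xi\chi_1)+D_\eta(b\chi_2-\rho D_\eta\chi_1)=0 .
\end{gathered}
$$

It implies that $Q=(D_\xi D_\eta\chi_3,\ \chi_1,\ \Delta\chi_3)$ is a symmetry. By Section 2, $Q^\rho$ has weight $\le2$, so $\chi_3=\chi_3(x^i,s)$. Equation (2.2) gives $kl\,\partial_s\chi_3=\Omega R$. Since $R^2=\rho kl$, this is

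$$(\partial_s\chi_3)R/\rho=v^i\theta_i+eR/\rho .$$

Hence $v^i=0$ and $\partial_s\chi_3=e$. By Theorem 2.1, $Q=eT+(0,m,-\dot m)$.

In terms of $E_1,E_2,E_3$, and up to a constant factor, the characteristic is therefore

$$\big(e\ln|u|+m(t),\ \ e\delta\,\Box s,\ \ \Gamma-es\big),$$

where $\Gamma(t,x,y)$ satisfies $\Box\Gamma=0$ and $\Delta\Gamma=\dot m$. That is,

$$\Gamma=\tfrac14\dot m(x^2+\sigma y^2)+m_0(t)+m_1(t)x+m_2(t)y+m_3(t)xy .\tag{4.1}$$

Each of these characteristics is realized. Consider the currents, with components in the order $t,x,y$,

$$
\mathbf C_1=\begin{pmatrix}mu\\ mus_x+\Gamma(u-\phi)_x-\Gamma_x(u-\phi)\\ \sigma\big[mus_y+\Gamma(u+\phi)_y-\Gamma_y(u+\phi)\big]\end{pmatrix},
$$

$$
\mathbf C_2=\begin{pmatrix}u\ln|u|-\frac\delta2(s_x^2-\sigma s_y^2)\\ u(\ln|u|+1)s_x-\frac\delta3s_x^3-s(u-\phi)_x\\ \sigma u(\ln|u|+1)s_y+\frac\delta3s_y^3-\sigma s(u+\phi)_y\end{pmatrix}.
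$$

Differentiation gives

$$
\begin{aligned}
\operatorname{Div}\mathbf C_1&=mE_1+\Gamma E_3,\\
\operatorname{Div}\mathbf C_2&=(\ln|u|+1)E_1-\delta(s_xD_x-\sigma s_yD_y)E_2-sE_3 .
\end{aligned}
$$

After integration by parts, the second characteristic is $(\ln|u|+1,\ \delta\Box s,\ -s)$.

**Theorem 4.1.** *Every local conservation law of (1.1), of any order, is equivalent to $\mathbf C_1+e\,\mathbf C_2$. Here $e$ is a constant, and $\mathbf C_1$ depends through (4.1) on five arbitrary functions $m,m_0,\dots,m_3$ of $t$. The law is trivial only if $e$ and all five functions vanish.*

Thus $\mathscr T$ accounts for the only local conservation law whose characteristic depends on the fields.

### 4.2 Reduction by $\mathscr T+\mathscr Y(1)$

For $u>0$, invariance under $\mathscr T+\mathscr Y(1)$ means

$$u=e^{s_x},\qquad\Box s=-\delta u_x,\qquad\phi_x=-\delta\Delta s .$$

Given the first two relations, the third is solved by $\phi=-2\delta s_x-u$. We are left with

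$$(1+\delta e^{s_x})s_{xx}=\sigma s_{yy},\qquad s_t+\tfrac12(s_x^2+\sigma s_y^2)+2s_x+\delta e^{s_x}=0.\tag{4.2}$$

These equations imply (1.1). The second is $E_2=0$. Using the first, we get $E_1=uD_xE_2=0$ and $E_3=2\delta\,\Box s_x+2u_{xx}=0$.

The Legendre transformation

$$s=\zeta_1x+\zeta_2y-\Psi(\zeta_1,\zeta_2,t),\qquad x=\Psi_{\zeta_1},\qquad y=\Psi_{\zeta_2}\tag{4.3}$$

turns (4.2) into the linear system

$$\Psi_{\zeta_1\zeta_1}=\sigma(1+\delta e^{\zeta_1})\Psi_{\zeta_2\zeta_2},\qquad
\Psi_t=\Psi_1:=\tfrac12(\zeta_1^2+\sigma\zeta_2^2)+2\zeta_1+\delta e^{\zeta_1}.\tag{4.4}$$

The function $\Psi_1$ itself satisfies the first equation. So $\Psi=\Psi_0+t\Psi_1$ solves (4.4) for every solution $\Psi_0(\zeta_1,\zeta_2)$ of the first equation. Wherever the Hessian of $\Psi$ in $\zeta_1,\zeta_2$ is nondegenerate, (4.3) together with

$$u=e^{\zeta_1},\qquad\phi=-2\delta\zeta_1-e^{\zeta_1}$$

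gives a solution of (1.1). An elementary example is

$$\Psi_0=\tfrac\sigma6\zeta_2^3+\zeta_2\big(\tfrac12\zeta_1^2+\delta e^{\zeta_1}\big).$$

These solutions are of the familiar double-wave type and depend on an arbitrary solution of a linear second-order equation. Transformations (3.4) introduce four further functions of $t$.

## References

1. F. Güngör, C. Özemir, Dispersionless Davey–Stewartson system: Lie symmetry algebra, symmetry group and exact solutions, *Eur. Phys. J. Plus* **136** (2021), 715; arXiv:2102.10664.
2. V. E. Zakharov, Dispersionless limit of integrable systems in 2+1 dimensions, in *Singular Limits of Dispersive Waves*, Plenum, 1994.
3. B. G. Konopelchenko, Quasiclassical generalized Weierstrass representation and dispersionless DS equation, *J. Phys. A* **40** (2007), F995–F1004.
4. G. Yi, On the dispersionless Davey–Stewartson system, arXiv:1809.04225; On the dispersionless Davey–Stewartson hierarchy, arXiv:1812.10220.
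5. G. Yi, R. Hu, K. Tian, Y. Xu, On the dispersionless Davey–Stewartson hierarchy: the tau function, the Riemann–Hilbert problem and the Hamilton–Jacobi theory, arXiv:2206.06589.
6. V. M. Boyko, R. O. Popovych, O. O. Vinnichenko, Point- and contact-symmetry pseudogroups of dispersionless Nizhnik equation, arXiv:2211.09759; O. O. Vinnichenko, V. M. Boyko, R. O. Popovych, Lie and point symmetries of Nyzhnyk models, arXiv:2609.29353.
7. A. N. Leznov, A. B. Shabat, R. I. Yamilov, Canonical transformations generated by shifts in nonlinear lattices, *Phys. Lett. A* **174** (1993), 397–402.
8. K. Takasaki, T. Takebe, SDiff(2) Toda equation: hierarchy, tau function, and symmetries, *Lett. Math. Phys.* **23** (1991), 205–214.
9. B. Champagne, P. Winternitz, On the infinite-dimensional symmetry group of the Davey–Stewartson equations, *J. Math. Phys.* **29** (1988), 1–8.
10. E. I. Shul'man, On the integrability of equations of Davey–Stewartson type, *Theor. Math. Phys.* **56** (1983), 720–724.
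11. S. Igonin, Conservation laws for multidimensional systems and related linear algebra problems, arXiv:nlin/0203051.
12. B. Kruglikov, Symmetry, compatibility and exact solutions of PDEs, arXiv:1111.5856; D. M. J. Calderbank, B. Kruglikov, Integrability via geometry: dispersionless differential equations in three and four dimensions, arXiv:1612.02753.
13. I. M. Anderson, N. Kamran, P. J. Olver, Internal, external, and generalized symmetries, *Adv. Math.* **100** (1993), 53–100.
14. I. S. Krasil'shchik, A. M. Vinogradov (eds.), *Symmetries and Conservation Laws for Differential Equations of Mathematical Physics*, Amer. Math. Soc., 1999.
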